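\documentclass[a4paper,11pt]{amsart}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[mathscr]{eucal}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\cell}{\mathcal{S}}
\newcommand{\simp}{\mathcal{L}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\title{Cell modules for the Temperley--Lieb algebra via carries}
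\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin, Sen\'ecal and Spencer determined the submodule lattice of every cell module of the Temperley--Lieb algebra, over any field and for any value of the parameter. We give a short proof of their theorem. A Morita equivalence defined over $\Z[\delta]$ turns each cell module into a sum of lines, between which the morphisms act by quantum binomial coefficients. The submodules are then read off from Kummer's theorem on carries. The only projectors used are the classical ones of Jones and Wenzl, and the decomposition numbers are obtained as part of the proof.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Temperley--Lieb algebra $\TL_n$ originated in statistical mechanics \cite{TL} and is a basic example of a cellular algebra \cite{GL}. Its representation theory over a field is organised around the cell modules $\cell(n,m)$. In characteristic zero these have at most two composition factors \cite{GW,RSA}. In characteristic $p$ they can be arbitrarily long, and their structure depends on both $p$ and the quantum characteristic $\ell$.

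When the loop parameter is $2$, the cell modules are the Specht modules of two-part partitions. Their composition factors were found by James \cite{James}, and their submodules by Kleshchev and Sheth \cite[Corollary~3.4]{KS} and independently by Reuter (see \cite[\S0.2.4]{KN}). For an arbitrary parameter, the composition factors are due to Spencer \cite{Spencer}. The submodule lattice was then determined by Martin, Sen\'ecal and Spencer \cite[Theorem~3.6]{MSS}: the factors of $\cell(n,m)$ are labelled by certain \emph{up-admissible} sets of digit positions of $m+1$, and inclusion of these sets gives the Alperin diagram \cite{Alperin}. Their proof builds on Spencer's decomposition numbers, on the $(\ell,p)$-Jones--Wenzl projectors of \cite{BLS,MS,STWZ}, and on the basis and relations for morphisms between these projectors established in \cite{STWZ}.

This paper proves the same result, Theorem~\ref{main}, without any of those inputs. We replace $r$ parallel strands by an object $X_r$ made of two classical Jones--Wenzl projectors, of sizes $\lceil r/2\rceil$ and $\lfloor r/2\rfloor$, equipped with opposite integral forms. Moving a strand from one projector to the other shows that no information is lost. The cell module becomes one-dimensional on each $X_{m+2j}$, with a basis vector $v_j$, and all morphisms are built from two families acting by
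\[
\U^{(c)}v_j=\qb{j+c}{c}v_{j+c},\qquad \D^{(d)}v_j=\qb{m+1+j}{d}v_{j-d}.
\]
None of this depends on $\ell$ or $p$. The field enters through the question of which binomials vanish, and the up-admissible sets turn out to be the sets of carries in the additions $(m+1)+j$. Unlike that of \cite{MSS}, the argument is not purely diagrammatic, since we test integrality in the spin representation. It does not use quantum groups or Schur--Weyl duality.

Several ideas come from the representation theory of $SL_2$, although no result of that theory is invoked. The $X_r$ are modelled on the modules $\nabla(a)\otimes\Delta(b)$ with $|a-b|\le1$, which are tilting by an argument of Donkin (see \cite[Lemma~3.3]{Parker} and \cite{SamMartin}), and Proposition~\ref{span} is an explicit counterpart of the cellular bases of \cite{AST}. The operators $\U$ and $\D$ form an $\mathfrak{sl}_2$ in the manner of Howe's dual pairs \cite{Howe}, and up to signs the formulas above are those of a Verma module. Describing submodules by carries goes back to work of Carter and Cline \cite{CC} and of Doty \cite{Doty} on Weyl modules. That the same combinatorics should govern cell modules is suggested by the Ringel self-duality of Erdmann and Henke \cite{EH}. Our contribution is the direct passage from cell modules to these formulas.

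\vspace{1em}\noindent
Section~\ref{sec:qnum} contains the three facts about carries that we need. In Section~\ref{sec:tl} we construct the objects $X_r$, find the morphisms between them, and compare them with the Temperley--Lieb category. The theorem is deduced in Section~\ref{sec:sub}.

\section{Quantum binomials and modular combinatorics}\label{sec:qnum}

Let $q$ be an indeterminate, and put $\delta=-q-q^{-1}$ and $R=\Z[q,q^{-1}]$. An element of $R\cap\Q(\delta)$ is a Laurent polynomial invariant under $q\mapsto q^{-1}$, so $R\cap\Q(\delta)=\Z[\delta]$. This ring contains the \textbf{quantum numbers} and \textbf{quantum binomials}
\[
[u]=\frac{q^u-q^{-u}}{q-q^{-1}},\qquad \qb{u}{w}=\frac{[u]!}{[w]!\,[u-w]!}.
\]
Our $[u]$ is $(-1)^{u-1}$ times that of \cite{MSS}, which does not affect its vanishing. We will use the identities
\begin{equation}\label{qid}
[u+1][w+1]-[u][w]=[u+w+1],\qquad q^{-w}[u]+q^u[w]=[u+w].
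\end{equation}

\subsection{Digits and carries}
Fix a field $\kk$ and an element $\bar\delta\in\kk$, and map $\Z[\delta]$ to $\kk$ by $\delta\mapsto\bar\delta$. Let $\ell$ be the least positive integer with $[\ell]=0$ in $\kk$, and let $p$ be the characteristic of $\kk$. We take $\ell=\infty$ if there is no such integer, and $p=\infty$ in characteristic zero.

Put $\beta_0=\ell$, $\beta_s=p$ for $s\ge1$, and $p^{(s)}=\beta_0\cdots\beta_{s-1}$. Each integer $u\ge0$ has a unique expansion $u=\sum_su_sp^{(s)}$ with \textbf{digits} $0\le u_s<\beta_s$. If some $\beta_s$ is infinite, the expansion stops at the first such position. Nothing is carried out of this last position, and it is excluded from all sets of positions below. For $P=p^{(s+1)}<\infty$, the addition $u+w$ has a \textbf{carry} out of position $s$ when the following equivalent conditions hold:
\begin{equation}\label{carry}
(u\bmod P)+(w\bmod P)\ge P,\qquad\qquad (u+w)\bmod P<u\bmod P.
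\end{equation}
Write $w\preceq u$ if $w_s\le u_s$ for all $s$. The next lemma is the well-known quantum form of the theorems of Kummer and Lucas.

\begin{lem}\label{kummer}
Let $0\le w\le u$. Then $\qb{u}{w}\ne0$ in $\kk$ if and only if $w\preceq u$.
\end{lem}
\begin{proof}
Let $\Phi_P$ be the $P$th cyclotomic polynomial. Up to a power of $q$, the number $[u]$ is the product of the $\Phi_P(q^2)$ over the divisors $P\ge2$ of $u$. So $\qb{u}{w}$ is a power of $q$ times
\[
\prod_{P\ge2}\Phi_P(q^2)^{\lfloor u/P\rfloor-\lfloor w/P\rfloor-\lfloor (u-w)/P\rfloor}.
\]
Choose $\bar q$ in an extension of $\kk$ with $-\bar q-\bar q^{-1}=\bar\delta$. Then $\Phi_P(\bar q^2)=0$ exactly when $P$ is the order of $\bar q^2$, multiplied by a power of $p$ if $p<\infty$. The least such $P\ge2$ is $\ell$, so these $P\ge2$ are the finite numbers $p^{(s+1)}$. Hence the binomial is non-zero exactly when $w+(u-w)$ has no carries, that is, when $w\preceq u$.
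\end{proof}

\subsection{Up-admissible sets}
For the rest of the paper, fix $m\ge0$ and put $M=m+1$.

\begin{deff}[\cite{STWZ,MSS}]\label{adm}
A finite set $S$ of positions is \textbf{up-admissible} for $m$ if
\begin{enumerate}
\item $M_s\ne0$ whenever $s\in S$ and $s-1\notin S$, and
\item $M_s\ne\beta_s-1$ whenever $s\notin S$ and $s-1\in S$.
\end{enumerate}
For such a set, put
\[
m(S)=m-2\sum_{s\in S}M_sp^{(s)}+2\sum_{s\in S,\ s+1\notin S}p^{(s+1)}.
\]
\end{deff}

For $j\ge0$, let $C(j)$ be the set of positions out of which the addition $M+j$ has a carry.

\begin{lem}\label{sets}
The sets $C(j)$ are precisely the up-admissible sets for $m$. The least $j$ with $C(j)=S$ satisfies $m+2j=m(S)$.
\end{lem}
\begin{proof}
Let $\chi$ be the indicator function of $S$. We have $C(j)=S$ if and only if the inequality $M_s+j_s+\chi_{s-1}\ge\beta_s$ holds for $s\in S$ and fails for $s\notin S$. This constrains each digit $j_s$ separately. For $s\in S$ there is a solution exactly when $M_s+\chi_{s-1}>0$, and the least is $\beta_s-M_s-\chi_{s-1}$. For $s\notin S$ there is a solution exactly when $M_s+\chi_{s-1}<\beta_s$, and the least is $0$. These are the two conditions of Definition~\ref{adm}, and $\sum_{s\in S}(\beta_s-M_s-\chi_{s-1})p^{(s)}$ telescopes to $(m(S)-m)/2$.
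\end{proof}

\begin{lem}\label{order}
We have $C(j)\subseteq C(j')$ if and only if there is an integer $t\ge0$ with $M+t\preceq M+j$ and $t\preceq j'$.
\end{lem}
\begin{proof}
If $w\preceq u$, then $w\bmod P\le u\bmod P$ for every $P=p^{(s+1)}$. Given $t$, the second condition in \eqref{carry} therefore shows that $C(j)\subseteq C(t)$, and the first that $C(t)\subseteq C(j')$.

Conversely, let $C(j)\subseteq C(j')$. Define a finite set $T$, with indicator function $\tau$, from the top down: $T$ contains no position above all those of $C(j')$, and it agrees at $s-1$ with $C(j')$ if $s\in T$ and with $C(j)$ if $s\notin T$. Then $C(j)\subseteq T\subseteq C(j')$.
\begin{itemize}
\item If $s\in T$, then $M+j'$ carries $\tau_{s-1}$ into position $s$ and $1$ out of it. So $t_s:=\beta_s-M_s-\tau_{s-1}$ satisfies $0\le t_s\le j'_s$.
\item If $s\notin T$, then $M+j$ carries $\tau_{s-1}$ into position $s$ and nothing out of it. So $M_s+\tau_{s-1}\le(M+j)_s$, and we put $t_s:=0$.
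\end{itemize}
The integer $t$ with these digits satisfies $t\preceq j'$ and $C(t)=T$. The digit $(M+t)_s$ is $0$ in the first case and $M_s+\tau_{s-1}$ in the second, so $M+t\preceq M+j$.
\end{proof}

\section{The Temperley--Lieb category and its integral forms}\label{sec:tl}

\subsection{Diagrams and cell modules}
Over any commutative $\Z[\delta]$-algebra, the Temperley--Lieb category has objects $0,1,2,\dots$, and $\Hom(n,n')$ is free on the non-crossing pairings of $n$ bottom sites and $n'$ top sites. Diagrams are composed by stacking, each closed loop giving a factor $\delta$, and tensored by juxtaposition. We write $\cup\colon0\to2$ for the cup, $\cap\colon2\to0$ for the cap, and $\TL_n=\Hom(n,n)$.

For $n\equiv m\pmod 2$, the \textbf{cell module} $\cell(n,m)$ is the quotient of $\Hom(m,n)$ by the span of the diagrams with fewer than $m$ propagating lines. It is zero if $n<m$. Every morphism $n\to n'$ induces a map $\cell(n,m)\to\cell(n',m)$. We take two classical facts for granted.
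\begin{enumerate}
\item Over $\kk$, the module $\cell(n,m)$ with $m\le n$ has a simple head $\simp(n,m)$, except that $\simp(n,0)$ is not defined when $\bar\delta=0$ and $n>0$. These simple modules are pairwise non-isomorphic \cite{GL}.
\item Over $\Q(\delta)$, the algebra $\TL_n$ is semisimple and contains the \textbf{Jones--Wenzl projector} $J_n$. This is an idempotent in which the identity diagram has coefficient $1$, and which is killed by every cap placed above it and every cup placed below it \cite{Wenzl,KL,RSA}. In particular, it absorbs smaller projectors placed above or below it.
\end{enumerate}

\subsection{The spin representation}
Let $V=Rx\oplus Ry$. The module $V^n=V^{\otimes n}$ has a basis of words in $x$ and $y$. Put
\[
\cup(1)=xy-q\,yx,\qquad \cap(xy)=-q^{-1},\qquad \cap(yx)=1,\qquad \cap(xx)=\cap(yy)=0.
\]
A loop evaluates to $\delta$ and both zigzags to the identity, so each diagram $n\to n'$ acts as a map $V^n\to V^{n'}$. Combinations of diagrams over $\Q(\delta)$ act after extending scalars to $\Q(q)$.

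\begin{lem}\label{test}
This action is faithful. A $\Q(\delta)$-combination of diagrams maps $V^n$ into $V^{n'}$ if and only if its coefficients lie in $\Z[\delta]$.
\end{lem}
\begin{proof}
Bending the bottom sites to the top, we may assume that $n=0$. In the vector defined by a diagram, the lexicographically first word (for $x<y$) has $x$ at the left end and $y$ at the right end of each arc. This word has coefficient $1$ and determines the diagram. By unitriangularity the vectors are independent, and a combination of them lies in $V^{n'}$ exactly when its coefficients lie in $R\cap\Q(\delta)=\Z[\delta]$.
\end{proof}

We recall how $J_n$ acts (compare \cite{FK}). For a word $w$, let $\inv(w)$ count the pairs consisting of a $y$ and a later $x$. For $i+j=n$, put
\[
\eta_{i,j}=J_n(y^jx^i),\qquad \xi_{i,j}=\sum_wq^{-\inv(w)}w,
\]
where $w$ runs over the words with $i$ letters $x$ and $j$ letters $y$. Symbols with a negative index are zero. As $J_n$ kills cups, $J_nw=q^{ij-\inv(w)}\eta_{i,j}$ for each such $w$. As every cap kills $\xi_{i,j}$, we get
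\[
\xi_{i,j}=J_n\xi_{i,j}=\sum_wq^{ij-2\inv(w)}\eta_{i,j}=\qb{n}{i}\eta_{i,j}.
\]
The image of $J_n$ thus has two \textbf{integral forms},
\[
\nabla(n)=\bigoplus_{i+j=n}R\,\eta_{i,j}\qquad\text{and}\qquad\Delta(n)=\bigoplus_{i+j=n}R\,\xi_{i,j}.
\]
Omitting tensor signs and writing $J=J_{n+1}$, the definitions give
\begin{gather}
J(\eta_{i,j}x)=\eta_{i+1,j},\quad J(\eta_{i,j}y)=q^i\eta_{i,j+1},\quad J(x\eta_{i,j})=q^j\eta_{i+1,j},\quad J(y\eta_{i,j})=\eta_{i,j+1},\label{merge}\\
\xi_{i,j}=q^{-j}\xi_{i-1,j}\,x+\xi_{i,j-1}\,y=x\,\xi_{i-1,j}+q^{-i}y\,\xi_{i,j-1}\qquad(n>0).\label{split}
\end{gather}
Rescaling these by $\xi_{i,j}=\qb{n}{i}\eta_{i,j}$ gives
\begin{equation}\label{rescaled}
\begin{gathered}
{[n+1]}J(x\xi_{i,j})=q^j[i+1]\xi_{i+1,j},\qquad [n+1]J(y\xi_{i,j})=[j+1]\xi_{i,j+1},\\
[n]\eta_{i,j}=q^{-j}[i]\eta_{i-1,j}\,x+[j]\eta_{i,j-1}\,y.
\end{gathered}
\end{equation}

\begin{deff}
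The objects of the category $\cat$ are the tensor products of modules $\nabla(n)$ and $\Delta(n)$. For such a product $Y$, let $P_Y$ be the corresponding tensor product of Jones--Wenzl projectors. A morphism $Y\to Y'$ is a $\Q(\delta)$-combination of diagrams $\theta$ such that $\theta=P_{Y'}\theta P_Y$ and $\theta Y\subseteq Y'$.
\end{deff}

This category is $\Z[\delta]$-linear and monoidal. By Lemma~\ref{test}, a morphism is determined by its effect on $Y$, and the tensor powers of $V=\nabla(1)=\Delta(1)$ form a copy of the Temperley--Lieb category over $\Z[\delta]$.

\subsection{Up-morphisms and down-morphisms}
Let $X_{a,b}=\nabla(a)\otimes\Delta(b)$. It has projector $P_{a,b}=J_a\otimes J_b$ and basis $\ket{i,j,g,h}=\eta_{i,j}\otimes\xi_{g,h}$, where $i+j=a$ and $g+h=b$. Between the two projectors we can transfer a strand, insert a cup, or insert a cap:
\begin{align*}
\T&=P_{a+1,b-1}P_{a,b}&&(b>0),\\
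\U&=[b+1]\,P_{a+1,b+1}(\id_a\otimes\cup\otimes\id_b)P_{a,b},\\
\D&=-[a]\,P_{a-1,b-1}(\id_{a-1}\otimes\cap\otimes\id_{b-1})P_{a,b}&&(\D=0\text{ if }ab=0).
\end{align*}
Substituting \eqref{merge}, \eqref{split} and \eqref{rescaled}, we find
\begin{align}
\T\ket{i,j,g,h}&=\ket{i+1,j,g-1,h}+q^{i-g}\ket{i,j+1,g,h-1},\label{T}\\
\U\ket{i,j,g,h}&=[h+1]\ket{i+1,j,g,h+1}-q^{i+h+1}[g+1]\ket{i,j+1,g+1,h},\label{U}\\
\D\ket{i,j,g,h}&=q^{-j-g-1}[i]\ket{i-1,j,g,h-1}-[j]\ket{i,j-1,g-1,h}.\label{D}
\end{align}

\begin{lem}\label{sl2}
The divided powers $\U^{(c)}=\U^c/[c]!$ and $\D^{(c)}=\D^c/[c]!$ are morphisms in $\cat$. On $X_{a,b}$ we have $\D\U-\U\D=[a+b+2]$.
\end{lem}
\begin{proof}
Write $\U=\U_1+\U_2$ and $\D=\D_1+\D_2$ according to the two terms of \eqref{U} and \eqref{D}. Since $\U_2\U_1=q^2\U_1\U_2$, the quantum binomial theorem gives
\[
\U^{(c)}=\sum_{s=0}^cq^{s(c-s)}\,\frac{\U_1^s}{[s]!}\,\frac{\U_2^{c-s}}{[c-s]!}.
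\]
Each non-zero matrix entry of $\U_1^s$ or $\U_2^s$ is a unit times a product of $s$ consecutive quantum numbers, and so is divisible by $[s]!$. Hence $\U^{(c)}$ has entries in $R$. The same argument applies to $\D^{(c)}$, since $\D_1\D_2=q^2\D_2\D_1$.

Next, $\D_1$ commutes with $\U_2$, and $\D_2$ with $\U_1$. By \eqref{qid}, the commutators $\D_1\U_1-\U_1\D_1$ and $\D_2\U_2-\U_2\D_2$ multiply $\ket{i,j,g,h}$ by $q^{-j-g-1}[i+h+1]$ and $q^{i+h+1}[j+g+1]$ respectively, and these scalars add up to $[a+b+2]$.
\end{proof}

Put $X_r=X_{\lceil r/2\rceil,\lfloor r/2\rfloor}$, so that $\U$ maps $X_r$ to $X_{r+2}$ and $\D$ maps $X_r$ to $X_{r-2}$.

\begin{prop}\label{span}
Let $r\equiv r'\pmod2$. Then $\Hom_\cat(X_r,X_{r'})$ is spanned over $\Z[\delta]$ by the morphisms $\U^{(c)}\D^{(d)}$ with $r-2d=r'-2c\ge0$.
\end{prop}
\begin{proof}
Place a diagram between the projectors of $X_r$ and $X_{r'}$. The result is zero if a cap or cup joins two sites of the same Jones--Wenzl projector. Otherwise the diagram consists of $d$ nested caps between the two lower projectors, $c$ nested cups between the two upper ones, and propagating lines. By absorption, the result is then a $\Q(\delta)$-multiple of $\U^{(c)}\D^{(d)}$. So any morphism can be written as $\theta=\sum_d\lambda_d\U^{(c)}\D^{(d)}$, where $\lambda_d\in\Q(\delta)$ and $c$ is determined by $d$.

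We show that $\lambda_d\in\Z[\delta]$ by induction on $d$. Subtracting the earlier terms, we may assume that they vanish. Write $X_{r-2d}=X_{a,b}$. By \eqref{D}, the vector $\ket{a,d,b+d,0}$ of $X_r$ is sent to $\pm\ket{a,0,b,0}$ by $\D^{(d)}$, and is killed by all higher powers of $\D$. By \eqref{U}, the coefficient of $\ket{a+c,0,b,c}$ in $\U^{(c)}\ket{a,0,b,0}$ is $1$. Thus $\pm\lambda_d$ is a matrix entry of $\theta$, and lies in $R\cap\Q(\delta)=\Z[\delta]$.
\end{proof}

\subsection{Transferring a strand}
The following lemma is the reason for giving the two projectors nearly equal sizes and opposite integral forms.

\begin{lem}\label{transfer}
The morphism $\T\colon X_{a,a+1}\to X_{a+1,a}$ is an isomorphism in $\cat$.
\end{lem}
\begin{proof}
By \eqref{T}, $\T$ preserves $w=j+h$. Fix $w$ and index the basis vectors on both sides by $j$. If $w\le a$, then $j$ runs from $0$ to $w$ on both sides, and the matrix of $\T$ is triangular with the first terms of \eqref{T} on its diagonal. If $w>a$, then $j$ runs from $w-a-1$ to $a$ in the source and from $w-a$ to $a+1$ in the target, and the matrix is triangular with the second terms on its diagonal. The diagonal entries are powers of $q$, so $\T$ is a bijection of $R$-modules.

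Since $\TL_{2a+1}$ is semisimple over $\Q(\delta)$, it contains an element $\T'$ with $\T\T'\T=\T$. The inverse bijection is then given by $P_{a,a+1}\T'P_{a+1,a}$, so it is a morphism in $\cat$.
\end{proof}

\begin{prop}\label{morita}
For each $r\ge0$ there are morphisms $\pi_r\colon V^r\to X_r$ and $\iota_r\colon X_r\to V^r$ that fix the word $x^r$. The identity of $V^r$ is a sum of morphisms factoring through objects $X_t$ with $t\le r$, and the identity of $X_r$ is a sum of morphisms factoring through objects $V^t$ with $t\le r$.
\end{prop}
\begin{proof}
By \eqref{merge} and \eqref{split}, the projectors $P_{a+1,b}$ and $P_{a,b+1}$ are morphisms
\[
V\otimes X_{a,b}\to X_{a+1,b}\qquad\text{and}\qquad X_{a,b+1}\to X_{a,b}\otimes V.
\]
Lemma~\ref{transfer} allows us to identify $X_{2a+1}=X_{a+1,a}$ with $X_{a,a+1}$. So for every $r\ge1$ we have morphisms $V\otimes X_{r-1}\to X_r$ and $X_r\to X_{r-1}\otimes V$, and they fix $x^r$. Starting from $X_0=V^0$ and iterating gives $\pi_r$ and $\iota_r$.

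Every non-identity diagram in $\TL_r$ kills $x^r$. Hence $\id-\iota_r\pi_r$ is a $\Z[\delta]$-combination of non-identity diagrams, each of which factors through some $V^t$ with $t<r$. Likewise $\D$ kills $x^r$, so by Proposition~\ref{span} the endomorphism $\id-\pi_r\iota_r$ of $X_r$ is a $\Z[\delta]$-combination of the $\U^{(c)}\D^{(c)}$ with $c\ge1$. Each of these factors through some $X_t$ with $t<r$. Both claims follow by induction on $r$.
\end{proof}

\section{The submodule structure}\label{sec:sub}

From now on, all objects have a number of strands congruent to $m$ modulo $2$. For an object $Y$ of $\cat$ with $n$ strands, let $H(Y)$ be the image of $\Hom_\cat(V^m,Y)$ in the cell module $\cell(n,m)$ over $\Q(\delta)$. Then $H$ is a functor from $\cat$ to $\Z[\delta]$-modules, and $H(V^n)$ is the cell module over $\Z[\delta]$ by Lemma~\ref{test}. For $j\ge0$, let $v_j\in H(X_{m+2j})$ be the class of $\U^{(j)}\pi_m$, and put $v_j=0$ for $j<0$. Since $\pi_m$ fixes $x^m$, the vector $v_0$ is the class of the identity diagram.

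\begin{prop}\label{lines}
The module $H(X_r)$ is zero for $r<m$. For $j\ge0$, the module $H(X_{m+2j})$ is free of rank one on $v_j$, and
\[
\U^{(c)}v_j=\qb{j+c}{c}v_{j+c},\qquad \D^{(d)}v_j=\qb{M+j}{d}v_{j-d}.
\]
\end{prop}
\begin{proof}
The first claim and the formula for $\U^{(c)}$ are immediate. For $\D^{(d)}$ it suffices to show that $\D v_j=[M+j]v_{j-1}$. This holds for $j=0$ by the first claim. For $j\ge1$, Lemma~\ref{sl2}, induction and \eqref{qid} give
\[
[j]\D v_j=\D\U v_{j-1}=\bigl([M+j-1][j-1]+[M+2j-1]\bigr)v_{j-1}=[j][M+j]v_{j-1},
\]
and we may cancel $[j]$ over $\Q(\delta)$. In particular $\D^{(j)}v_j\ne0$, so $v_j\ne0$.

Finally, a morphism $\theta\colon V^m\to X_{m+2j}$ has the same class as $\theta\iota_m\pi_m$, namely $(\theta\iota_m)v_0$. By Proposition~\ref{span} applied to $\theta\iota_m$, this class lies in $\Z[\delta]v_j$.
\end{proof}

We now extend scalars from $\Z[\delta]$ to $\kk$ in both $\cat$ and $H$, keeping the same notation. Thus $H(V^n)$ is the cell module over $\kk$, and $H(X_{m+2j})=\kk v_j$. A \textbf{subfunctor} on a family $\mathcal Y$ of objects is a choice of subspaces $N(Y)\subseteq H(Y)$, for $Y\in\mathcal Y$, that is preserved by all morphisms between members of $\mathcal Y$. We need the usual Morita argument in the following form.

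\begin{lem}\label{restrict}
Let $\mathcal Y\subseteq\mathcal Y'$, and suppose that the identity of each member of $\mathcal Y'$ is a sum of morphisms factoring through members of $\mathcal Y$. Then restriction is an isomorphism from the lattice of subfunctors on $\mathcal Y'$ to the lattice of subfunctors on $\mathcal Y$.
\end{lem}
\begin{proof}
A subfunctor $N$ on $\mathcal Y$ extends to $\mathcal Y'$ by $N(Y')=\sum fN(Y)$, the sum being over all $f\colon Y\to Y'$ with $Y\in\mathcal Y$. Any other extension contains this one. It cannot be larger: if $\id_{Y'}=\sum_if_ig_i$ with $g_i\colon Y'\to Y_i\in\mathcal Y$, then each of its vectors $u$ equals $\sum_if_i(g_iu)$, and $g_iu\in N(Y_i)$.
\end{proof}

An \textbf{upper set} in a collection of sets is a subcollection that contains, along with any member $S$, every $S'\supseteq S$ in the collection.

\begin{theo}[Martin--Sen\'ecal--Spencer]\label{main}
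Let $\kk$ be any field, let $\bar\delta\in\kk$, and let $n\ge m\ge0$ have the same parity. Put
\[
\mathcal P=\{S\mid S\text{ is up-admissible for $m$ and }m(S)\le n\},
\]
omitting $S=\varnothing$ if $\bar\delta=0$ and $m=0<n$. The composition factors of $\cell(n,m)$ are the modules $\simp(n,m(S))$ for $S\in\mathcal P$, each occurring once. Sending a submodule to the set of labels $S$ of its composition factors is an isomorphism from the lattice of submodules of $\cell(n,m)$ onto the lattice of upper sets in $\mathcal P$.
\end{theo}

In other words, the Alperin diagram of $\cell(n,m)$ is the Hasse diagram of $\mathcal P$ under reverse inclusion. The omission of $\varnothing$ is forced by the absence of $\simp(n,0)$, and the statement in \cite{MSS} is to be read with the same convention; compare \cite[Corollary~3.6]{Kapadia}.

\begin{proof}
\emph{Subfunctors on the $X_r$.} By Proposition~\ref{lines}, a subfunctor on $\{X_r\mid r\le n\}$ is determined by which of the $v_j$ with $m+2j\le n$ it contains. By Propositions~\ref{span} and~\ref{lines}, the morphisms $X_{m+2j}\to X_{m+2j'}$ send $v_j$ to the linear combinations of the vectors
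\[
\U^{(j'-t)}\D^{(j-t)}v_j=\qb{M+j}{M+t}\qb{j'}{t}v_{j'},\qquad 0\le t\le\min(j,j').
\]
By Lemmas~\ref{kummer} and~\ref{order}, one of these is non-zero if and only if $C(j)\subseteq C(j')$. So the subfunctors correspond to the upper sets in $\{C(j)\mid m+2j\le n\}$, where $v_j$ belongs to a subfunctor exactly when $C(j)$ belongs to its upper set. By Lemma~\ref{sets}, this collection consists of the up-admissible sets with $m(S)\le n$.

\emph{Passing to $V^n$.} By Proposition~\ref{morita} and Lemma~\ref{restrict}, the same upper sets classify the subfunctors on $\{X_r,V^r\mid r\le n\}$, and hence those on $\{V^r\mid r\le n\}$. A zigzag exhibits $V^r$ as a retract of $V^{r+2}$ when $r\ge1$, and a loop does so for $r=0$ when $\bar\delta\ne0$. Unless $\bar\delta=0$ and $n$ is even and positive, Lemma~\ref{restrict} therefore identifies these subfunctors with the submodules of $H(V^n)=\cell(n,m)$.

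In the remaining case, it identifies the submodules with the subfunctors on $\{V^r\mid 0<r\le n\}$. For $r>0$, every morphism $V^r\to V^0$ acts as zero on $H(V^r)$: the target vanishes if $m>0$, and a loop is closed if $m=0$. So the submodules correspond to the subfunctors on $\{V^r\mid r\le n\}$ that vanish on $V^0=X_0$. This is no condition if $m>0$, and excludes $C(0)=\varnothing$ if $m=0$. In all cases, the submodules correspond to the upper sets in $\mathcal P$.

\emph{The composition factors.} Let $N'\subset N$ be subfunctors on $\{X_r,V^r\mid r\le n\}$ whose upper sets in $\mathcal P$ differ by a single element $S$. Put $L=N/N'$ and $r=m(S)$. By what we have shown, $L(V^n)$ is a simple $\TL_n$-module. By Lemma~\ref{sets}, $L(X_t)=0$ for $t<r$ and $L(X_r)\ne0$. By Proposition~\ref{morita}, it follows that $L(V^t)=0$ for $t<r$ and $L(V^r)\ne0$.

Choose $0\ne u\in L(V^r)$. Diagrams with fewer than $r$ propagating lines kill $u$, so $\theta\mapsto\theta u$ is a homomorphism $\cell(n,r)\to L(V^n)$. It is non-zero because $V^r$ is a retract of $V^n$, the one exception having been omitted from $\mathcal P$. Hence $L(V^n)\cong\simp(n,m(S))$.

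Every upper set lies on a chain of upper sets from the empty one to $\mathcal P$ that adds one element at a time. Such a chain is a composition series, so the submodule attached to an upper set has exactly the factors $\simp(n,m(S))$ with $S$ in that set. These are pairwise non-isomorphic, since $m(S)$ determines $S$ by Lemma~\ref{sets}.
\end{proof}

\begin{ex}
Let $(\ell,p)=(5,3)$ and consider $\cell(71,21)$, so that $M=22=15+5+2$. Six carry sets occur for $0\le j\le25$, and they first appear at $j=0,3,8,10,23,25$. They give the composition factors with $m(S)=21+2j=21,27,37,41,67,71$. In the diagram below, each vertex shows $v_j$ and $C(j)$, and each arrow is labelled by a morphism sending its source to a non-zero multiple of its target.
\[
\begin{tikzpicture}[xscale=2.1,yscale=1.25]
\node (a) at (0,0) {$v_0,\ \varnothing$};
\node (b) at (-1,-1) {$v_{10},\ \{1\}$};
\node (c) at (1,-1) {$v_3,\ \{0\}$};
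\node (d) at (-2,-2) {$v_{25},\ \{1,2\}$};
\node (e) at (0,-2) {$v_8,\ \{0,1\}$};
\node (f) at (-1,-3) {$v_{23},\ \{0,1,2\}$};
\draw[->,thick] (a) -- node[above left,font=\scriptsize] {$\U^{(10)}$} (b);
\draw[->,thick] (a) -- node[above right,font=\scriptsize] {$\U^{(3)}$} (c);
\draw[->,thick] (b) -- node[above left,font=\scriptsize] {$\U^{(15)}$} (d);
\draw[->,thick] (b) -- node[above right,font=\scriptsize] {$\D^{(2)}$} (e);
\draw[->,thick] (c) -- node[below right,font=\scriptsize] {$\U^{(5)}$} (e);
\draw[->,thick] (d) -- node[below left,font=\scriptsize] {$\D^{(2)}$} (f);
\draw[->,thick] (e) -- node[below right,font=\scriptsize] {$\U^{(15)}$} (f);
\end{tikzpicture}
\]
For instance, $\D^{(2)}v_{10}=\qb{32}{2}v_8\ne0$ because $2\preceq32$. This recovers the Alperin diagram of $\cell(71,21)$ given in \cite{MSS}.
\end{ex}

\end{document}
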